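\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rank}{\mathrm{rank}}
\newcommand{\IW}{\mathrm{I}_{W}}

\begin{document}
\title[Integrable forms and secant spaces]{Integrable forms, secant spaces and minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Pereira and Perrone: in a finite dimensional space of germs of
$1$-forms of rank $r$, the components of the integrable locus of codimension at most $r-2$ have minimal degree.
The same argument gives their classification of the components when the rank is maximal.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Omega^q(\mathbb C^n,0)$ for the space of germs of holomorphic $q$-forms at the origin of $\mathbb C^n$, and fix
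a complex vector subspace $W \subset \Omega^1(\mathbb C^n,0)$ of finite dimension. A $1$-form $\omega$ is integrable
when $\omega \wedge d\omega = 0$. This condition is quadratic, so
\[
\IW = \big\{ \, [\omega] \in \mathbb P(W) \, \big\vert \, \omega \wedge d\omega = 0 \, \big\}
\]
is an algebraic subset of the projective space of lines in $W$. Its irreducible components will always carry the reduced structure.

\medskip

The {\bf rank} of $W$ is the largest number of elements of $W$ having non-zero wedge product as differential forms.
An irreducible projective variety has {\bf minimal degree} when its degree is $c+1$, where $c$ is its
codimension in its linear span. The main result of \cite{PP} relates the two notions.

\begin{THM}[Pereira--Perrone]\label{T:1}
Every irreducible component of $\IW$ whose codimension in $\mathbb P(W)$ does not exceed $\rank(W)-2$ has minimal degree.
\end{THM}

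For spaces of maximal rank the same paper determines which varieties occur.

\begin{THM}[Pereira--Perrone]\label{T:2}
Suppose that $\rank(W) = \dim W$. An irreducible component of $\IW$ which is not a linear subspace is a rational
normal curve in the space it spans.
\end{THM}

The original proof of Theorem \ref{T:1} cuts the component down to a curve by a generic linear section. It then applies
Panasyuk's interpolation theorem for Veronese webs \cite{Panasyuk}, which is established in \cite{PP}, following
Bouetou and Dufour \cite{BD}, from Steiner's construction and a degree count for brackets of vector fields.
The original proof of Theorem \ref{T:2} needs in addition the classification of surfaces of minimal degree, and separate arguments
for the Veronese surface, the cones and the smooth scrolls. Both theorems are quoted in recent work of Barbosa \cite{Barbosa},
and we know of no other proof in the literature.

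\medskip

In this note we compute the degree directly, on a linear space spanned by general points of the component.
On such a space the integrability condition implies the monomial equations $x_i x_j = 0$, $i \neq j$. Hence the space meets the component
only at the points we started with, and does so transversely. This is Proposition \ref{P:secant}, and each theorem follows from it in a few lines.
Veronese webs, the theorems of Frobenius and Bertini, and the classification of surfaces play no role.
Theorem \ref{T:1} uses only exterior algebra and B\'ezout's theorem for a linear section. Theorem \ref{T:2} also uses the
fact that curves of minimal degree are rational normal curves.

\medskip

The identity behind the monomial equations, Lemma \ref{L:identity}, is not new. It appears, with functions as coefficients,
in the proof of \cite[Proposition 2.2]{Barbosa}, where it serves to produce first integrals. What we add is that its
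right-hand side is non-zero at general points of a non-linear component, and that this determines the degree.
The argument is also close in spirit to Green's $K_{p,1}$ theorem \cite{Green}. We explain the
connection, which the proofs do not use, at the end of Section \ref{S:examples}.

\section{Secant spaces and the proof of Theorem \ref{T:1}}\label{S:secant}

\subsection{Linear sections}\label{S:bezout}
Let $X \subset \mathbb P^N$ be an irreducible variety of codimension $c$, and let $L$ be a linear subspace of dimension $k$
such that the scheme $X \cap L$ consists of $d$ reduced points. Then $k \le c$ by the projective dimension theorem
\cite[Theorem I.7.2]{Hartshorne}. If $k=c$ then $\deg X = d$. Indeed, at each of the $d$ points the Zariski tangent spaces
satisfy $T_pX \cap T_pL = 0$. Thus $X$ is smooth at $p$ and transverse to $L$, and B\'ezout's theorem \cite[Theorem 18.3]{Harris} applies.

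\subsection{Linear combinations of integrable $1$-forms}
Consider the symmetric $\mathbb C$-bilinear map
\[
B(\alpha,\beta) = \alpha \wedge d\beta + \beta \wedge d\alpha \, .
\]
Given $1$-forms $\omega_0, \ldots, \omega_k$ and indices $i<j$, let $\Omega_{ij}$ be the wedge product, in increasing order,
of the $k-1$ forms $\omega_l$ with $l \neq i,j$. Empty products are equal to $1$.

\begin{lemma}\label{L:identity}
If $\omega_0, \ldots, \omega_k$ are integrable and $\omega = x_0 \omega_0 + \cdots + x_k\omega_k$ with $x_l \in \mathbb C$, then
for all $i<j$
\begin{equation}\label{E:identity}
\omega \wedge d\omega \wedge \Omega_{ij} = x_i x_j \, B(\omega_i,\omega_j) \wedge \Omega_{ij} \, .
\end{equation}
\end{lemma}
\begin{proof}
Since $\omega_a \wedge d\omega_a=0$ for every $a$, we have
\[
\omega \wedge d\omega = \sum_{a<b} x_a x_b \, B(\omega_a,\omega_b) \, .
\]
For the same reason, the wedge product of $B(\omega_a,\omega_b)$ with either $\omega_a$ or $\omega_b$ is zero.
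Unless $(a,b) = (i,j)$, one of these two forms is a factor of $\Omega_{ij}$.
\end{proof}

\begin{prop}\label{P:secant}
Let $\Sigma$ be an irreducible component of $\IW$ which is not a linear subspace, and let $\mathbb P(V)$ be its linear span.
If $1 \le k \le \rank(V)-2$, then $k+1$ general points of $\Sigma$ span a linear space $L$ of dimension $k$, and the scheme
$\Sigma \cap L$ is reduced and consists of these points only.
\end{prop}
\begin{proof}
We first check that the multilinear map
\[
\Phi(\alpha_0, \ldots, \alpha_k) = B(\alpha_0,\alpha_1) \wedge \alpha_2 \wedge \cdots \wedge \alpha_k
\]
is not identically zero on $V^{k+1}$. As $\Sigma$ is a component of $\IW$ strictly contained in $\mathbb P(V)$,
some $\alpha \in V$ is not integrable, that is, $B(\alpha,\alpha) \neq 0$. Take $\gamma_1, \ldots, \gamma_{k+2} \in V$ with non-zero wedge product,
and complete them to a basis $\gamma_1, \ldots, \gamma_n$ of the meromorphic $1$-forms over the field of germs of meromorphic functions.
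Some monomial $\gamma_a \wedge \gamma_b \wedge \gamma_c$ occurs in $B(\alpha,\alpha)$ with non-zero coefficient.
Choose $k-1$ of the forms $\gamma_1, \ldots, \gamma_{k+2}$ with indices different from $a,b,c$.
Their wedge product with $B(\alpha,\alpha)$ is a non-zero value of $\Phi$.

Let $\widehat \Sigma \subset V$ be the cone over $\Sigma$. It spans $V$, so by multilinearity $\Phi \neq 0$ on a non-empty
Zariski open subset of $\widehat \Sigma^{k+1}$. Since $\widehat \Sigma^{k+1}$ is irreducible, a general
$(\omega_0, \ldots, \omega_k) \in \widehat \Sigma^{k+1}$ lies in this open set together with all its permutations. In particular
\[
B(\omega_i,\omega_j) \wedge \Omega_{ij} \neq 0 \qquad \text{for all } i<j \, .
\]
No $\omega_l$ is zero, and by (\ref{E:identity}) a relation $\sum x_l\omega_l=0$ has at most one non-zero coefficient.
Therefore the $\omega_l$ are linearly independent, and $x_0, \ldots, x_k$ are homogeneous coordinates on the span $L$ of their classes.

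For $i<j$ choose a $\mathbb C$-linear functional $\lambda_{ij}$ on $\Omega^{k+2}(\mathbb C^n,0)$ with value $1$ at
$B(\omega_i,\omega_j) \wedge \Omega_{ij}$. The quadratic form
\[
V \ni \omega \longmapsto \lambda_{ij} ( \omega \wedge d\omega \wedge \Omega_{ij} )
\]
vanishes on $\widehat \Sigma$, and by (\ref{E:identity}) its restriction to $L$ is $x_ix_j$. Thus, in the chart $x_i=1$ of $L$,
the ideal of $\Sigma \cap L$ contains every $x_j$ with $j \neq i$. These generate the maximal ideal of the point
$[\omega_i]$, which does belong to $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{T:1}}
Let $\Sigma$ be an irreducible component of $\IW$, let $\mathbb P(V)$ be its span, and put $e = \dim W - \dim V$.
Extend a basis of $V$ to a basis of $W$. Some $\rank(W)$ elements of this basis have non-zero wedge product, and at most
$e$ of them lie outside $V$. Hence
\begin{equation}\label{E:rank}
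\rank(V) \ge \rank(W) - e \, .
\end{equation}

Let $c$ be the codimension of $\Sigma$ in $\mathbb P(V)$. If $c=0$ then $\Sigma$ is linear and has degree one, as required.
Otherwise the hypothesis $c+e \le \rank(W)-2$ and (\ref{E:rank}) give $1 \le c \le \rank(V)-2$.
Proposition \ref{P:secant} with $k=c$ provides a linear subspace of $\mathbb P(V)$ of dimension $c$ meeting $\Sigma$ in
$c+1$ reduced points. By Section \ref{S:bezout}, $\deg \Sigma = c+1$. \qed

\section{Hyperplane sections and the proof of Theorem \ref{T:2}}

Assume $\rank(W) = \dim W$. Let $\Sigma$ be a non-linear irreducible component of $\IW$, with span
$\mathbb P(V) \simeq \mathbb P^N$. Then $\dim \Sigma \ge 1$ and $N \ge 2$, and (\ref{E:rank}) gives $\rank(V) = N+1$.
We may therefore take $k = N-1$ in Proposition \ref{P:secant}, and obtain a hyperplane of $\mathbb P^N$ which meets
$\Sigma$ in $N$ reduced points. By Section \ref{S:bezout}, $\Sigma$ is a curve of degree $N$.
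An irreducible curve of degree $N$ spanning $\mathbb P^N$ is a rational normal curve \cite[Proposition 18.9]{Harris}. \qed

\section{Examples and remarks}\label{S:examples}

\subsection{Pencils of hyperplanes}
The following classical example, the linear case of the pencils of hypersurfaces discussed in the introduction of \cite{PP},
shows that the bounds in Theorem \ref{T:1} and Proposition \ref{P:secant} cannot be relaxed.

Let $R = \sum z_i \, \partial/\partial z_i$ be the radial vector field on $\mathbb C^n$. Let $W$ consist of the contractions
$\omega = i_R \eta$, where $\eta$ runs over the $2$-forms with constant coefficients. All these $1$-forms vanish on $R$, while
the forms $z_1 dz_j - z_j dz_1$, $2 \le j \le n$, have non-zero wedge product. Thus $\rank(W) = n-1$.
Since $d\omega = 2\eta$, we have
\[
\omega \wedge d\omega = i_R (\eta \wedge \eta) \, .
\]
So $\omega$ is integrable exactly when $\eta\wedge\eta=0$, and $\IW$ is the Grassmannian $G(2,n)$ in its Pl\"ucker embedding.

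For $n=4$ this is a quadric in $\mathbb P^5$, of codimension $\rank(W)-2$ and of minimal degree. For $n=5$ it spans $\mathbb P^9$, has
codimension $3 = \rank(W)-1$, and has degree $5$, which is not minimal. In particular no $\mathbb P^3$ meets it in exactly four reduced points.

\subsection{Linear syzygies}
Keep the notation of Proposition \ref{P:secant}, and let $\lambda$ be a linear functional on $\Omega^{k+2}(\mathbb C^n,0)$.
For $\alpha_2, \ldots, \alpha_k \in V$ the expression
\[
\lambda ( \omega \wedge d\omega \wedge \alpha_2 \wedge \cdots \wedge \alpha_k )
\]
is a quadratic form in $\omega$ vanishing on $\Sigma$. It is alternating in the $\alpha_l$, and it is zero when one of them equals $\omega$.
It therefore defines a linear syzygy, that is, an element of the Koszul cohomology group $K_{k,1}$ of the homogeneous coordinate ring of $\Sigma$.
The first paragraph of the proof of Proposition \ref{P:secant} shows that this element is non-zero for suitable $\lambda$.

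Green's $K_{p,1}$ theorem \cite{Green} says that $K_{p,1}$ vanishes when $p$ exceeds the codimension, and also when $p$ equals
the codimension unless the variety has minimal degree; see \cite{HK} for possibly singular varieties. This accounts for the appearance of
minimal degree in a question about integrable forms. Writing a syzygy in coordinates given by points of the variety is a familiar device in
work on the strong Castelnuovo lemma, see \cite{Ghezzi} and references therein. Here the syzygy is explicit, and
Lemma \ref{L:identity} takes the place of the general theory.

\end{document}
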